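# Charging and ringing of black holes in models of minicharged dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** If dark matter is charged under a hidden $U(1)$ symmetry, black holes can be charged as well. Cardoso, Macedo, Pani and Ferrari found that even an extremal charge is allowed, and they studied its imprint on the ringdown by integrating numerically the infall of a point charge into a nonspinning black hole. We sharpen both results. First, we bound the charge that collapse, collisionless accretion and mergers can build up, for any particle spectrum and any black-hole spin. At the local dark-matter density, a $10M_\odot$ black hole accretes at most $|Q|/M\approx5\times10^{-7}$. Second, we solve the plunge problem exactly for a massless charge falling along a principal null ray into a Kerr-Newman black hole with any subextremal spin and charge. Each mode of the radiation is a source-free reflection amplitude times an explicit factor. In the nonspinning case this gives closed formulas for the spectra, an exact selection rule for the electromagnetic quasinormal modes, and their weight in the gravitational-wave signal.

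## 1 Introduction

Ordinary plasma neutralizes a black hole (BH) quickly because the charge-to-mass ratio of the electron is enormous. Cardoso, Macedo, Pani and Ferrari [1] observed that this argument fails for dark matter (DM) with a tiny hidden charge. For particles of mass $m$ and charge $q$ they obtained $Q/M\le m/q$, which allows extremal BHs. (We use $G=c=1$ and Gaussian units.) They then derived gravitational-wave (GW) constraints, notably $\zeta\lesssim0.4$ for the difference between the charge-to-mass ratios in GW150914. From a numerical study of radial infall into a Reissner-Nordström BH, they concluded that electromagnetic (EM) quasinormal modes (QNMs) are prominent in the GW spectrum only near extremality. They left open how the charge could be acquired, and their plunge model has no spin.

The observational side has since advanced through numerical relativity [2], ringdown analyses [3] and better inspiral waveforms [4, 5]. The event GW230529 gives $\zeta\lesssim0.024$ [6]. On the theoretical side, Hintz has separated the source-free perturbation equations of the Kerr-Newman BH and proved their mode stability at real frequencies [7]. QNMs [8], excitation factors [9] and scattering amplitudes [10] have been computed from this system. To our knowledge, the radiation from an infalling particle has not been obtained for a BH with both spin and charge.

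In Section 2 we address the formation question. We show that
$$Q^2\le 2\,\mathcal M D ,\tag{1.1}$$
where $\mathcal M$ is the total mass that went into the BH and $D$ is essentially the DM part of it. The idea of eliminating $q/m$ between the force balance and the accreted mass is due to Kopp, Laha, Opferkuch and Shepherd [11], who applied it to neutron stars with one particle species in Newtonian gravity (see also [12]). Our capture argument is fully relativistic and allows any spin, any number of species and any merger history. For a charge-symmetric halo we find a much stronger bound.

A large charge therefore needs a primordial origin or an unusually large supply of DM. Section 3, which contains our main result, concerns the radiation from such BHs. Earlier plunge spectra were computed numerically, both for charged nonspinning BHs [1, 13] and for ultrarelativistic particles falling into neutral BHs [14, 15]. Ringdown spectra are also known to follow the BH reflectivity, up to a source factor that is fitted to simulations [16, 17]. We determine this factor exactly for a massless charge plunging into a Kerr-Newman BH [Eqs. (3.5) and (3.6)].

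## 2 The charge acquired by BHs in minicharged DM models

### 2.1 Setup

An electric charge is neutralized by ordinary plasma, whichever particles supplied it. We therefore take $Q$ and $q$ to be hidden charges, which ordinary matter does not carry. The BH is described by the Kerr-Newman solution with signature $(+,-,-,-)$ and
$$\Sigma=r^2+a^2\cos^2\theta,\qquad \Delta=r^2-2Mr+a^2+Q^2,\qquad g_{tt}=1-\frac{2Mr-Q^2}{\Sigma}.$$
The horizon $r_+$ is the larger root of $\Delta$. As in [1], DM is collisionless: hidden particles arrive from far away and move as test charges in this field. We neglect plasma screening.

### 2.2 A bound independent of the particle model

**Capture.** A particle with four-velocity $u^\mu$ has conserved energy $E=mu_t+qQr/\Sigma$. Outside the ergoregion $u_t\ge\sqrt{g_{tt}}$. Setting $w=Mr/\Sigma$, we get
$$E\ge\frac{qQ}{M}\,w+m\sqrt{1-2w}\qquad(0<w<1/2).\tag{2.1}$$
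At infinity $w=0$, while on the horizon $w\ge Mr_+/(2Mr_+-Q^2)\ge1/2$. A captured particle must therefore satisfy (2.1) for every $w$ in this interval.

Let $p=\sqrt{E^2-m^2}$ and choose $w=p/(E+p)$, for which $m\sqrt{1-2w}=E-p$. Then
$$qQ\le M(E+p).\tag{2.2}$$
The cases $p=0$ and $m=0$ follow by taking limits in $w$. This condition holds for every spin, charge and orbit. Each capture thus changes $Q^2$ by
$$2qQ+q^2\le2M\,\delta D,\qquad \delta D:=E+p+\frac{q^2}{2M}.\tag{2.3}$$
For slow particles with $q^2\ll mM$, $\delta D$ is simply the rest mass.

**Birth.** Consider a spherical Newtonian star of mass $M_*$ containing bound hidden matter of total mass $D_*$. Let this matter have mass density $\rho_D$, charge density $\rho_c$ and pressures $p_r,p_t\ge0$. In terms of the enclosed mass and charge, equilibrium requires
$$p_r'+\frac{2(p_r-p_t)}{r}=\frac{\rho_cQ(r)-\rho_DM(r)}{r^2}.$$
Multiplying by $4\pi r^4$ and integrating, we obtain
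$$\frac{Q_*^2}{2}=\int 4\pi r^2\rho_D\,M(r)\,dr-8\pi\int r^3(p_r+p_t)\,dr\le M_*D_* .\tag{2.4}$$
We assume that a BH is born neutral, or with at most the net charge of such a star.

**Arbitrary histories.** Let $\mathcal M\ge M$ be the sum of the progenitor masses and of all the accreted energy. Let $D$ be the sum of the $D_*$ of the progenitors and of the $\delta D$ of all captures that increased $|Q|$.

Inequality (1.1) holds at birth by (2.4), and captures preserve it by (2.3). Accretion of ordinary matter and emission of radiation leave $Q$ unchanged and do not decrease $\mathcal M$ or $D$. In a merger, the Cauchy-Schwarz inequality gives
$$(Q_1+Q_2)^2\le2\left(\sqrt{\mathcal M_1D_1}+\sqrt{\mathcal M_2D_2}\right)^2\le2(\mathcal M_1+\mathcal M_2)(D_1+D_2).$$
This establishes (1.1).

### 2.3 Estimates for stellar-mass BHs

We now bound $D$ at leading order in the DM velocity $v\ll1$. Let $x=qQ/(mM)$, and let $\ell$ and $L$ be the total and axial angular momenta per unit mass. Capture requires Carter's radial potential [18],
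$$\mathcal V=(r^2+a^2-aL-xMr)^2-\Delta\,(r^2+a^2-2aL+\ell^2),\tag{2.5}$$
to be nonnegative for $r>r_+$, with the first bracket positive. For $x\ge0$, dropping $x$ and $Q^2$ can only increase $\mathcal V$. Using also $|L|\le\ell$,
$$\mathcal V\le r\left\{2M\left[r^2+(\ell+a)^2\right]-r\ell^2\right\}.$$
Evaluating at $r=\ell+a$ gives $\ell^2\le4M(\ell+a)$, an inequality that is trivial if $\ell+a\le r_+$. Hence $\ell\le2(1+\sqrt2)M$, and DM of density $\rho$ supplies $\dot D\le4\pi(1+\sqrt2)^2M^2\rho/v$. For an initially neutral BH of nearly constant mass, Eq. (1.1) becomes
$$\frac{|Q|}{M}\le5\times10^{-7}\left[\frac{\rho}{0.4\,{\rm GeV/cm^3}}\;\frac{220\,{\rm km/s}}{v}\;\frac{M}{10M_\odot}\;\frac{t}{14\,{\rm Gyr}}\right]^{1/2}.\tag{2.6}$$
This holds for all $(m,q)$, even if every DM particle has the same sign of charge.

To estimate the birth charge generously, take a $30M_\odot$ star of radius $10^3R_\odot$ in the same halo. Suppose that it retains every particle crossing it during $10^7$ yr. Then $D_*\approx5\times10^{-8}M_\odot$, and a $10M_\odot$ remnant has $|Q|/M\lesssim2\times10^{-4}$. This is still two orders of magnitude below the sensitivity reached in [6].

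The scaling of (2.6) cannot be improved. For $a=0$ and $|Q|\ll M$,
$$\mathcal V/r=2M(1-x)r^2+(x^2M^2-\ell^2)r+2M\ell^2,$$
which has a double root when $\ell=M(1+\sqrt{1-x})^2$. The capture rate is therefore the neutral one multiplied by
$$g(x)=\tfrac1{16}\left(1+\sqrt{1-x}\right)^4\quad(x\le1),\qquad g(x)=0\quad(x>1).\tag{2.7}$$
For a single species, $dx/df=(q/m)^2g(x)$ with $f=16\pi\rho Mt/v$. Since $\int_0^{3/4}dx/g=104/81$, the choice $(q/m)^2=104/(81f)$ yields $Q/M\approx0.66\sqrt f$. The upper bound for $a=0$ is $\sqrt{2f}$.

### 2.4 Charge-symmetric halos

Suppose now that the halo contains particles and antiparticles with the same distribution, and that $q^2\ll mM$. A nonspinning BH captures them at random, with rates $\Gamma g(\pm x)$, so
$$\frac{d\langle Q^2\rangle}{dt}=\Gamma\left\langle2qQ\,[g(x)-g(-x)]+q^2[g(x)+g(-x)]\right\rangle .$$
With $y=\sqrt{1-x}$ we have $-g'=(1+y)^3/(8y)\ge27/32$. In the accessible range $|x|\le1+q^2/(mM)$, it follows that $|g(x)-g(-x)|\ge27|x|/16$. In the same range $g(x)+g(-x)<27/8$, because $1+g(-1)\approx3.12$. Therefore
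$$\frac{d\langle Q^2\rangle}{dt}\le\frac{27}{8}\Gamma q^2\left(1-\frac{\langle Q^2\rangle}{mM}\right).$$
An initially neutral BH then obeys
$$\frac{Q_{\rm rms}}{M}\le\sqrt{\frac mM}\approx10^{-29}\left(\frac{m}{\rm GeV}\;\frac{10M_\odot}{M}\right)^{1/2}\tag{2.8}$$
at all times, independently of $q$ and of the DM density.

## 3 Gravitational waves and dark photons from a plunge

### 3.1 A massless charge on a principal null ray

We now allow any $Q\neq0$ with $a^2+Q^2<M^2$. From here on, $v$ is advanced time and $m$ is the azimuthal number. In ingoing coordinates $(v,r,\theta,\phi)$, the ingoing principal null vector is $k=-\partial_r$. It is an eigenvector of the Maxwell field, so the Lorentz force does not deflect a massless charge that moves along it. A stream of such charges has
$$T^{\mu\nu}=\frac1\Sigma\left(\mathcal E-\frac{Qr}{\Sigma}\mathcal J\right)k^\mu k^\nu,\qquad J^\mu=\frac{\mathcal J}{\Sigma}k^\mu,\tag{3.1}$$
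where $\mathcal E(v,\theta,\phi)$ and $\mathcal J(v,\theta,\phi)$ are the incoming energy and charge per unit time and solid angle. A single particle corresponds to
$$(\mathcal E,\mathcal J)=(E,q)\,\delta(v)\,\delta(\cos\theta-\cos\theta_0)\,\delta(\phi).$$
It carries angular momentum $aE\sin^2\theta_0$ and reaches the horizon if $E>qQr_+/\Sigma(r_+,\theta_0)$.

For $a=0$ this is the massless limit, at fixed $E$ and $q$, of the model in [1]. We work to linear order in $E$ and $q$. As usual, we require regularity on the future horizon and no incoming radiation at past null infinity.

### 3.2 The waveform for a Kerr-Newman BH

We write fields as $\int\frac{d\omega}{2\pi}e^{-i\omega t}(\cdots)$ and define
$$\mathcal L_s=\partial_\theta+\frac{m}{\sin\theta}-a\omega\sin\theta+s\cot\theta,\qquad \mathcal L_s^\dagger=\partial_\theta-\frac{m}{\sin\theta}+a\omega\sin\theta+s\cot\theta,$$
$$K=am-(r^2+a^2)\omega,\qquad \xi=\frac{2\omega Q^2}{M^2-Q^2},\qquad\Theta=\frac MQ\left(a\xi\cos\theta-\frac32\right).$$

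The result is expressed through the source-free modes of [7]. Their angular equations can be written in the real form
$$(\mathcal L_{-1}-a\xi\sin\theta)S_1=(\Theta+\Lambda)S_2,\qquad(\mathcal L_2^\dagger+a\xi\sin\theta)S_2=(\Theta-\Lambda)S_1 .\tag{3.2}$$
Here $S_1$ and $S_2$ have spin weights $-1$ and $-2$, and $\Lambda$ is the eigenvalue. For real $\omega$ the pairs $(S_1,S_2)e^{im\phi}$ form an orthonormal basis, with $\oint(S_1^2+S_2^2)\,d\Omega=1$. The radial equations are
$$\sqrt\Delta\,Z'=\Lambda Z+(R_0-iR_1)W,\qquad\sqrt\Delta\,W'=-\Lambda W+(R_0+iR_1)Z,\tag{3.3}$$
$$R_0=\frac{\tfrac34\Delta'+i(K-\xi\Delta)}{\sqrt\Delta},\qquad R_1=\frac{\xi(Mr-Q^2)+\tfrac32iM}{Q}.$$
The solution that is ingoing at the horizon defines a reflection amplitude $\mathcal R_{m\Lambda}(\omega)$ through
$$Z\sim r^{-3/2}e^{-i\omega r_*}+\mathcal R_{m\Lambda}\,r^{3/2}e^{i\omega r_*}\qquad(r\to\infty),\tag{3.4}$$
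where $dr_*/dr=(r^2+a^2)/\Delta$.

In Appendix A we show that, for real $\omega\ne0$, the Weyl and Maxwell scalars radiated by the particle are
$$\boxed{\begin{pmatrix}\Psi_4\\-\sqrt2\,i\omega\,\phi_2\end{pmatrix}\to-\frac{\pi e^{i\omega r_*}}{\omega^2r}\sum_{m,\Lambda}\mathcal R_{m\Lambda}\,\mathcal C_{m\Lambda}\begin{pmatrix}S_2\\S_1\end{pmatrix}e^{im\phi},}\tag{3.5}$$
$$\boxed{\mathcal C_{m\Lambda}=\mathcal L_1^\dagger\left[\left(E-\frac{3Mq}{2Q}\right)S_1-\frac q2\,\mathcal L_2^\dagger S_2\right]_{\theta=\theta_0}.}\tag{3.6}$$
No expansion in $a$, $Q$ or $\omega$ is involved, and there is no integral along the trajectory.

The GW and EM fluxes per unit solid angle are $r^2|\Psi_4|^2/(4\pi\omega^2)$ and $r^2|\phi_2|^2/(2\pi)$. By orthonormality, the total spectrum is
$$\frac{dE_{\rm rad}}{d\omega}=\frac1{8\omega^6}\sum_{m,\Lambda}|\mathcal R_{m\Lambda}\,\mathcal C_{m\Lambda}|^2,\qquad-\infty<\omega<\infty.\tag{3.7}$$
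The QNMs are the poles of $\mathcal R_{m\Lambda}$. The amplitude of each simple QNM is thus a residue that depends only on the BH, times (3.6) continued to the QNM frequency.

### 3.3 Excitation of gravitational-led and EM-led modes

For $a=0$ the source factor is algebraic. Define
$$n=(l-1)(l+2),\quad A=l(l+1),\quad\beta_\pm=3M\pm\sqrt{9M^2+4nQ^2},\quad\tan P=\frac{2Q\sqrt n}{\beta_+}.$$
The angle $P$ is the known mixing angle of the two polar equations of Moncrief [19, 20]. Let $R_g(\omega)$ and $R_e(\omega)$ be the reflection amplitudes of the gravitational-led and EM-led equations, so that $|R_{g,e}|\le1$.

For $l\ge2$ and $\omega>0$, Appendix B gives the GW and EM spectra
$$\frac{dE_g}{d\omega}=\frac{2l+1}{\pi}\,|a_g\cos P-a_e\sin P|^2,\qquad\frac{dE_e}{d\omega}=\frac{2l+1}{\pi}\,|a_g\sin P+a_e\cos P|^2,\tag{3.8}$$
where
$$a_g=\frac{2E\cos P+q\sqrt n\sin P}{\sqrt{nA}\,\left[1+2i\omega\beta_+/(nA)\right]}R_g,\qquad a_e=\frac{q\sqrt n\cos P-2E\sin P}{\sqrt{nA}\,\left[1+2i\omega\beta_-/(nA)\right]}R_e.\tag{3.9}$$
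The denominators vanish at Chandrasekhar's algebraically special frequencies [21].

Equation (3.9) contains a selection rule. The EM-led channel of multipole $l$, with all its overtones, is absent exactly when
$$\frac qE=\frac{4Q}{3M+\sqrt{9M^2+4(l-1)(l+2)Q^2}}.\tag{3.10}$$
The gravitational-led channel is absent when $q/E=4Q/\beta_-$. Apart from factors that depend only on the BH, the weight of the EM-led channel relative to the gravitational-led one in the GW signal is
$$\mathcal W=\tan P\;\frac{2E\tan P-q\sqrt n}{2E+q\sqrt n\tan P}.\tag{3.11}$$
In the numerator, the energy and the charge of the particle interfere destructively for $qQ>0$ and constructively for $qQ<0$. This is the same asymmetry that was seen numerically for slow infall in [1].

If the projectile is itself a BH, then $q/E\to0$ in the ultrarelativistic limit and $\mathcal W=\tan^2P$. Since $|R_e|\le1$, the EM-led term alone contributes at most a fraction $\sin^4P$ of the zero-frequency GW spectrum. For $l=2$ this fraction is $0.7\%$ at $Q=M/2$ and approaches $4\%$ at extremality.

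However, $P$ depends only on $Q\sqrt n/M$, so near-extremality is not required in higher multipoles. At $Q=M/2$ the weights for $l=2,3,4$ are $0.09$, $0.18$ and $0.27$. The last already exceeds the extremal quadrupolar value $1/4$. For any $Q\neq0$, $\mathcal W\to1$ as $l\to\infty$.

### 3.4 The burst of dark photons

The dipole is purely electromagnetic, with spectrum
$$\frac{dE_e}{d\omega}\bigg|_{l=1}=\frac3{2\pi}\left(q-\frac{2QE}{3M}\right)^2\frac{|R_e|^2}{1+4\omega^2Q^4/(9M^2)}.\tag{3.12}$$
A neutral projectile therefore also produces dark photons. For $l\ge2$, Eqs. (3.8) and (3.9) imply
$$\frac{d(E_g+E_e)}{d\omega}\le\frac{2l+1}{\pi}\left[\frac{4E^2}{(l-1)l(l+1)(l+2)}+\frac{q^2}{l(l+1)}\right]\tag{3.13}$$
for every $Q$ and $\omega$, with equality as $\omega\to0$.

The zero-frequency limit provides independent checks. The two terms of (3.13) are the known gravitational [14, 22] and electromagnetic [15] limits. For the dipole, the soft amplitude is proportional to $q\sin\vartheta/(1-\cos\vartheta)-Q(E/M)\sin\vartheta$, where $\vartheta$ is measured from the direction of motion and the second term is due to the BH recoil. Its $l=1$ part is $\frac32\left(q-\frac{2QE}{3M}\right)\sin\vartheta$, which confirms both the sign and the coefficient in (3.12).

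## 4 Discussion and final remarks

The condition $Q/M\le m/q$ limits the charge that a BH can reach with an unlimited supply of DM. Once the supply is taken into account, the limit for stellar-mass BHs in an ordinary halo drops from unity to $5\times10^{-7}$ for accretion, or to $2\times10^{-4}$ with a generous allowance for the progenitor. These are theoretical bounds, and we have not reanalysed any data. They do not cover primordial charge or dissipative hidden flows near the horizon, and the numerical values weaken in dense DM environments. A charge detected at present sensitivity would point to one of these possibilities.

Equations (3.5) and (3.6) reduce the plunge of a massless charge to source-free scattering, for which numerical tools already exist [8–10]. By linearity they apply to any stream of the form (3.1). The reduction relies on the alignment of the source with a principal null direction. It does not extend to slow infall or to generic orbits, which still require a source integral.

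## A Derivation of the Kerr-Newman waveform

### A.1 The radiative equations have no source

We use the Kinnersley tetrad $(\mathbf l,\mathbf n,\mathbf m,\bar{\mathbf m})$ and the Newman-Penrose conventions of [7, 20]. For $Q\ne0$, first-order null rotations can set $\phi_0=\phi_2=0$ (the phantom gauge). In this gauge, with $\varrho=r-ia\cos\theta$, define
$$\psi_{-2}=\varrho^4\Psi_4,\qquad\psi_{-1}=\varrho^3\Psi_3/\sqrt2,\qquad\hat\lambda=\varrho\lambda/2,\qquad\hat\nu=\Sigma\nu/\sqrt2 .$$
Without matter these satisfy [7, 20]
$$\begin{aligned}
\left(\mathcal L_2^\dagger-\tfrac{3ia\sin\theta}{\varrho}\right)\psi_{-2}+\Delta\left(\mathcal D_{-1}^\dagger+\tfrac3\varrho\right)\psi_{-1}&=2F_+\hat\nu,\\
\left(\mathcal D_0-\tfrac3\varrho\right)\psi_{-2}-\left(\mathcal L_{-1}+\tfrac{3ia\sin\theta}{\varrho}\right)\psi_{-1}&=2F_-\hat\lambda,\\
\Delta\left(\mathcal D_{-1}^\dagger+\tfrac3\varrho\right)\hat\lambda+\left(\mathcal L_{-1}+\tfrac{3ia\sin\theta}{\varrho}\right)\hat\nu&=\bar\varrho\,\psi_{-2}/\varrho^2,\\
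\left(\mathcal D_0-\tfrac3\varrho\right)\hat\nu-\left(\mathcal L_2^\dagger-\tfrac{3ia\sin\theta}{\varrho}\right)\hat\lambda&=2\bar\varrho\,\psi_{-1}/\varrho^2,
\end{aligned}\tag{A.1}$$
where $\mathcal D_0=\partial_r+iK/\Delta$, $\mathcal D_{-1}^\dagger=\partial_r-(iK+\Delta')/\Delta$ and $F_\pm=3(M-Q^2/\bar\varrho)\pm Q^2\varrho/\bar\varrho^2$.

The first two equations are the Bianchi identities that contain derivatives of $\Psi_4$. The third is the Ricci identity for $\Psi_4$. The fourth is the integrability condition of the Maxwell equations for $\mathbf n\cdot\nabla\phi_1$ and $\bar{\mathbf m}\cdot\nabla\phi_1$, combined with Ricci identities for $\Psi_3$.

None of these identities contains $\Phi_{00}$, and the two Maxwell equations contain only the currents $J_{\mathbf n}$ and $J_{\bar{\mathbf m}}$. Since $k\propto\mathbf n$, the source (3.1) contributes only to $\Phi_{00}$ and $J_{\mathbf l}$. Hence (A.1) holds unchanged in its presence, and the source can enter only through the behaviour at infinity.

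### A.2 Data at past null infinity

We take $\mathcal E$ and $\mathcal J$ smooth; the point particle then follows mode by mode. At large $r$ each field splits into parts proportional to $e^{\mp i\omega r_*}$, and the source belongs to the incoming part. In a Bondi frame at past null infinity, before passing to the phantom gauge, that part has $\Psi_j,\phi_j=O(r^{-j-1})$ and $\lambda=O(r^{-2})$.

In this subsection and in Appendix B, $\Psi_j$, $\phi_j$, $\lambda$ and the matter components denote the leading coefficients of the perturbations, and a dot denotes $\partial_v$. The background coefficients of $\Psi_2$ and $\phi_1$ are $-M$ and $Q/2$. Let $\mathsf D=\mathcal L_s/\sqrt2$ on a quantity of spin weight $s$. At leading order, the Newman-Penrose equations are
$$\begin{gathered}
\Psi_0=-8\ddot{\bar\lambda},\qquad2\dot\Psi_1-\mathsf D\Psi_0=0,\qquad2\dot\Psi_2-\mathsf D\Psi_1=-\tfrac12\Phi_{00},\qquad2\dot\Psi_3-\mathsf D\Psi_2=-\Phi_{10},\\
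2\dot\phi_1-\mathsf D\phi_0=2\pi J_{\mathbf l},\qquad2\dot\phi_2-\mathsf D\phi_1=2\pi J_{\bar{\mathbf m}} .
\end{gathered}\tag{A.2}$$

In a Bondi tetrad these are the standard asymptotic equations [23], with matter terms retained and with $\mathsf D$ replaced by its $a=0$ value $\mathsf D_0$. To the order needed, the principal tetrad is reached by a null rotation about $\mathbf l$ with parameter $b/r$, where $b=-ia\sin\theta/(2\sqrt2)$. We have $\mathsf D=\mathsf D_0+2b\,\partial_v$ and $\mathsf D_0b=0$. The rotated scalars $\Psi_j'=\sum_i\binom ji b^i\Psi_{j-i}$ therefore obey
$$2\dot\Psi_j'-\mathsf D\Psi_{j-1}'=\sum_i\binom{j-1}{i}b^i\left(2\dot\Psi_{j-i}-\mathsf D_0\Psi_{j-i-1}\right),$$
and the same identity holds for $\phi_j$. The right-hand sides combine into $\Phi_{10}'=\Phi_{10}+b\Phi_{00}$ and $J'_{\bar{\mathbf m}}=J_{\bar{\mathbf m}}+bJ_{\mathbf l}$. This proves (A.2) in the principal tetrad, where
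$$\Phi_{00}=16\pi\mathcal E,\qquad\Phi_{10}=Q\bar\phi_0,\qquad J_{\mathbf l}=2\mathcal J,\qquad J_{\bar{\mathbf m}}=0 .$$

The phantom gauge requires a further rotation about $\mathbf l$, with parameter $-\phi_2/(Qr)$. The incoming part of the solution of (A.1) is then
$$(\psi_{-1},\,2Q\hat\lambda)\to\frac{e^{-i\omega r_*}}{r}(I_1,I_2),\qquad I_1=\frac1{\sqrt2}\left(\Psi_3+\frac{3M}Q\phi_2\right),\quad I_2=Q\lambda-\mathsf D\phi_2 .\tag{A.3}$$

For $\omega\ne0$, the absence of incoming radiation means $\lambda=\phi_0=0$. Equations (A.2) then give $2\ddot\Psi_3=-4\pi\mathsf D\mathcal E$ and $2\ddot\phi_2=2\pi\mathsf D\mathcal J$, so that
$$I_1=\frac{\pi}{\omega^2}\,\mathcal L_0\left(\mathcal E-\frac{3M}{2Q}\mathcal J\right),\qquad I_2=\frac{\pi}{2\omega^2}\,\mathcal L_{-1}\mathcal L_0\,\mathcal J .\tag{A.4}$$

### A.3 Projection onto the separated modes

We use the following results of Hintz [7]. Define
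$$y_\pm=\frac{\sqrt{\sin\theta}}{\Delta^{3/4}}\begin{pmatrix}\psi_{-2}\mp i\sqrt\Delta\,\psi_{-1}\\2Q(\hat\nu\mp i\sqrt\Delta\,\hat\lambda)\end{pmatrix},\qquad X=\begin{pmatrix}Q\frac{\sqrt\Delta+a\sin\theta}{\bar\varrho}&-i\left(M-\frac{Q^2}{\bar\varrho}\right)\\ i\left(M-\frac{Q^2}{\varrho}\right)&Q\frac{\sqrt\Delta-a\sin\theta}{\varrho}\end{pmatrix},$$
and set $z_+=(\det X)X^{-1}y_+$ and $z_-=X^\dagger y_-$. For any solution of (A.1), the pair $(z_+,z_-)$ is an orthogonal sum of terms
$$Z(r)\,(\alpha\,\mathbf e,\ \beta\,\bar{\mathbf e})+W(r)\,(\beta\,\bar{\mathbf e},\ \alpha\,\mathbf e),\qquad\mathbf e=(1,-i)^T .$$
The functions $Z,W$ solve (3.3). The pairs $(\alpha,\beta)$ run over the complete orthogonal set of eigenfunctions of
$$\partial_\theta\alpha+(\Theta_0+i\Theta)\beta=-i\Lambda\alpha,\qquad\partial_\theta\beta+(\Theta_0-i\Theta)\alpha=i\Lambda\beta,$$
where $\Theta_0=\frac32\cot\theta-m/\sin\theta+a(\omega+\xi)\sin\theta$. Moreover, no nonzero solution with real $\omega\neq0$ is both ingoing at the horizon and outgoing at infinity.

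The last statement ensures that $\mathcal R_{m\Lambda}$ is finite and that the data (A.4) determine the solution. The substitution $\alpha=\sqrt{\sin\theta}\,(S_1+iS_2)$, $\beta=\sqrt{\sin\theta}\,(-S_1+iS_2)$ gives (3.2).

As $r\to\infty$, $X\to\begin{pmatrix}Q&-iM\\ iM&Q\end{pmatrix}$. For a single mode, this implies
$$Z\alpha\simeq\tfrac12(M+Q)(y_{+,1}+iy_{+,2}),\qquad Z\beta\simeq\tfrac12(M+Q)(y_{-,1}-iy_{-,2}).\tag{A.5}$$
In the incoming part, all four variables of (A.1) are $O(1/r)$. Thus $y_\pm\simeq\mp i\sqrt{\sin\theta}\,r^{-3/2}e^{-i\omega r_*}(I_1,I_2)^T$. In the outgoing part, $\psi_{-2},\hat\nu=O(r^3)$ and $\psi_{-1},\hat\lambda=O(r)$. Thus $y_\pm\simeq\sqrt{\sin\theta}\,r^{-3/2}(\psi_{-2},2Q\hat\nu)^T$.

Inserting $-\frac i2(M+Q)$ times (3.4) into (A.5), we find that incident data $(I_1,I_2)=(S_1,S_2)$ produce the outgoing wave
$$(\psi_{-2},\,2Q\hat\nu)\to\mathcal R_{m\Lambda}\,(S_2,\,-S_1)\,r^3e^{i\omega r_*}.\tag{A.6}$$
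At future null infinity, the rotation to the phantom gauge has parameter $-r^2\phi_2/Q$, where $\phi_2$ is the radiated Maxwell scalar. Its time derivative is the leading term of $\nu$, so $2Q\hat\nu\simeq\sqrt2\,i\omega r^4\phi_2$.

It remains to expand (A.4) in the angular basis. The coefficients are $\oint e^{-im\phi}(S_1I_1+S_2I_2)\,d\Omega$. We integrate by parts using
$$\int f\,\mathcal L_sh\,\sin\theta\,d\theta=-\int h\,\mathcal L_{1-s}^\dagger f\,\sin\theta\,d\theta .$$
For the point particle the coefficients become $-\pi\mathcal C_{m\Lambda}/\omega^2$. Together with (A.6), this proves (3.5) and (3.6).

## B The nonspinning case

We look for the source-free polar wave that has the same data $(I_1,I_2)$ as the particle. By Appendix A, the two produce the same outgoing radiation.

Write $\dot\lambda=\frac12\mathsf D^2U$ and $\bar\phi_0=-2\mathsf DV$, with real potentials $U,V$ of multipole $l$. For $a=0$ we have $\mathsf D\bar{\mathsf D}=-A/2$ and $\mathsf D^2\bar{\mathsf D}^2=nA/4$ on scalars. The incoming power is
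$$\oint\left(\frac{|\dot\lambda|^2}{\pi}+\frac{|\phi_0|^2}{8\pi}\right)d\Omega=\frac1{4\pi}\oint|\mathbf h|^2\,d\Omega,\qquad\mathbf h=\left(\tfrac12\sqrt{nA}\,U,\ \sqrt A\,V\right)^T.$$
Without sources, (A.2) gives
$$2\ddot\Psi_3=\mathsf D\left(-\tfrac14nA\,U+2Q\dot V\right),\qquad2\ddot\phi_2=\tfrac12A\,\mathsf DV .$$
Equating the resulting $I_1$ and $I_2$ to (A.4), we obtain
$$\tfrac14nA\,U-2Q\dot V-\frac{3M}{2Q}(AV-4\pi\mathcal J)=4\pi\mathcal E,\qquad AV-2Q\dot U=4\pi\mathcal J .\tag{B.1}$$
The second equation is absent for $l=1$. For $l\ge2$ the pair is equivalent to
$$\left[1+\frac{2i\omega}{nA}\begin{pmatrix}6M&2Q\sqrt n\\2Q\sqrt n&0\end{pmatrix}\right]\mathbf h=\frac{4\pi}{\sqrt{nA}}\begin{pmatrix}2\mathcal E\\\sqrt n\,\mathcal J\end{pmatrix}.\tag{B.2}$$
For $Q\to0$, the first row is the time-reversed linearization of the Robinson-Trautman equation [24]. The matrix in (B.2) has eigenvalues $\beta_\pm$, with eigenvectors $(\cos P,\sin P)$ and $(-\sin P,\cos P)$.

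These eigenvectors are the two scattering channels. Indeed, for $a=0$ Eq. (3.2) gives $2Q\Lambda=\pm\sqrt{9M^2+4nQ^2}$, and (3.6) reduces to
$$\mathcal C=\left(E-\frac{q\beta_\mp}{4Q}\right)\mathcal L_1^\dagger S_1 .$$
This coefficient vanishes exactly when the right-hand side of (B.2) lies along the eigenvector of $\beta_\mp$. Each eigenvector therefore excites a single channel.

Equation (3.2) also gives $\|S_1\|/\|S_2\|=|\tan P|$ for the upper sign, and the two channels are orthogonal. By (3.5), each channel thus returns with its incoming mixture of GW and EM amplitudes, multiplied by $R_g$ or $R_e$. This holds up to sign conventions that are common to both channels and drop out of the spectra.

For a particle at $\theta_0=0$, the multipole components of $(\mathcal E,\mathcal J)$ are $(E,q)\sqrt{(2l+1)/4\pi}$. Each component $h$ of the outgoing amplitude carries $dE/d\omega=|h|^2/(4\pi^2)$ for $\omega>0$. Solving (B.2) in the eigenbasis then gives (3.8) and (3.9).

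For $l=1$, the first equation of (B.1) reads
$$2\left(1-\frac{2i\omega Q^2}{3M}\right)V=4\pi\left(\mathcal J-\frac{2Q}{3M}\mathcal E\right),$$
which gives (3.12).
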